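# How much of the pairing gap do local correlations miss?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the weak-coupling pairing gap of Jastrow-Feenberg wave functions for a Pöschl-Teller gas with $\nu$ species and range $\sigma$, keeping all exchange diagrams. At short range, optimal pair correlations replace the exact polarization factor $(4e)^{\nu/3-1}$ by $\exp[-\frac{287}{600}+\frac{19}{48}(\nu-2)]$. For spin 1/2 and large $k_F\sigma$, non-local correlations raise the gap by a factor $\exp[0.612\,(k_F\sigma)^2+O(\ln k_F\sigma)]$, so their effect is unbounded. Local correlations of higher order cannot restore the correct dependence on $\nu$. Each additional species adds at least $c\,(1+k_F^2\sigma^2)$ to the logarithm of the ratio of exact to variational gap, with $c>0$ independent of the order.

**Keywords:** Superfluidity, Correlated Wave Functions, Induced Interaction

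## 1 Motivation

Fan and Krotscheck [1] found numerically that non-local correlations alter the gap of the Pöschl-Teller gas by nearly a factor of ten, and they blamed the locally correlated wave function itself. Their comparison is between two approximations, both built on the simplest Fermi hypernetted-chain scheme (FHNC//0). It leaves open what exchange diagrams and higher local correlations would change, and how far the variational gap is from the true one.

Local pair correlations are known to miss the Huang-Yang term of the energy [2], and their optimization in the superfluid has a spurious long-wavelength instability [3,4]. Later numerical work has improved the propagators and added exchange corrections [4,5]. The exact weak-coupling gap is given by second-order perturbation theory [6–9], and further corrections have been computed [10]. We know of no corresponding result for the variational gap. We derive it here for pair correlations, and then bound its error for local correlations of any order.

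## 2 Weak-Coupling Theory

We set $\hbar=2m=k_F=1$ and write $\int_p=\int d^3p/(2\pi)^3$, $\xi_p=p^2-1$ and $n_p=\theta(1-p)$. Each species has density $\varrho=1/6\pi^2$ and density of states $N_0=1/4\pi^2$. Its free structure factor is $S(q)=3q/4-q^3/16$ for $q\le2$ and $S=1$ beyond. Its static Lindhard function is $\chi_0(q)=\int_p|n_p-n_{p+q}|/\omega\le N_0$.

Throughout, $\omega$ is the excitation energy of the intermediate state, and extensive quantities are per volume. A bar denotes the average over $\mathbf k$ and $\mathbf k'$ on the Fermi surface, with $\mathbf q=\mathbf k-\mathbf k'$. For a function of $q$ alone this is $\frac12\int_0^2q\,dq$.

All particles interact through $V(r)=-2\lambda\sigma^{-2}\cosh^{-2}(r/\sigma)$, where $\lambda=V_0(V_0-1)$ in the notation of Ref. [1]. In momentum space,

$$V(q)=-8\pi\lambda\sigma\,v(\sigma q),\qquad v(x)=-\frac1x\frac{d}{dx}\frac{\pi x/2}{\sinh(\pi x/2)} .\tag{1}$$

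Note that $0<v(x)\lesssim e^{-x}$ and $\int_0^\infty xv\,dx=1$.

The trial state is $e^U|{\rm BCS}\rangle$. Species 1 and 2 are paired, and the others fill Fermi seas. The operator $U=O(\lambda)$ is a real function of the positions and, as in Ref. [1], is taken from the normal system. We let $\lambda\to0$ at fixed $\sigma$ and $\nu$. Where a pair function behaves like $1/q$, we cut it off at small $q$ and remove the cutoff last. The region $q\sim\Delta$, where the instability of Refs. [3,4] occurs, therefore does not enter.

### 2.1 The gap of a correlated BCS state

Let $K=T-N$, and include the shift of the chemical potential in $V$. The identity $e^UKe^U=\frac12\{e^{2U},K\}+e^{2U}|\nabla U|^2$, where $|\nabla U|^2=\sum_i|\nabla_iU|^2$, gives the grand potential

$$\Omega=\langle K+V\rangle+\langle\{U,K\}\rangle_c+\Big[2\langle UV\rangle_c+\langle|\nabla U|^2\rangle\Big]+\langle\{U^2,K\}\rangle_c+O(\lambda^3).\tag{2}$$

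The subscript marks connected averages in the BCS state. In the normal state only the bracket depends on $U$. It is the Hylleraas functional [11], whose minimum defines the optimal correlations.

Let $\phi_k$ be the anomalous amplitude. Near the Fermi surface $\phi_k=\Delta/2\sqrt{\xi_k^2+\Delta^2}$, with $\ln(1/\Delta)\sim1/\lambda$. For smooth $F$ we thus have $\int_k\phi_kF(k)=AF(1)+O(\Delta)$, where $A\simeq\Delta/|\overline V|$. The prefactor of the gap is fixed by the terms of order $\Delta^2$ in $\Omega$. These are of two kinds.

* **Changes of occupation.** Changing the occupation of one pair state costs $2|e_k-\mu|$, where $e_k$ is the variational single-particle energy. The total is of order $\Delta^2/\lambda$, so $e_k$ is needed only in Hartree-Fock approximation. Interactions between such changes are $O(\lambda\Delta^2)$. The one-body part of $U$ merely rescales the Bogoliubov amplitudes. We absorb it in them, which corresponds to the normalization of basis states in Ref. [1].
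* **Pair scattering.** A term with two anomalous lines and $j$ vertices $U$ or $V$ is at most of order $\lambda^jA^2\sim\lambda^{j-2}\Delta^2$. A vertex $K$ supplies a factor $\xi_k$, which removes a logarithm and costs one more power of $\lambda$.

Everything after the bracket in Eq. (2) therefore drops out, and within the bracket the anomalous lines can be placed on the Fermi surface. After the quadratic minimization over $\phi_k$ away from that surface, the effect of $U$ is a term $CA^2$ with $C=O(\lambda^2)$.

Let $\Delta_0$ be the BCS gap for the bare potential with the Hartree-Fock spectrum. Up to a constant, $\Omega=N_0\Delta^2[\ln(\Delta/\Delta_0)-\frac12]+C\Delta^2/\overline V^{\,2}$. Its minimum is at

$$\ln\frac{\Delta}{\Delta_0}=-\frac{C}{N_0\overline V^{\,2}} .\tag{3}$$

### 2.2 Pair correlations

Take $U=\sum_{i<j}u(r_{ij})$, with $u=u_s$ within a species and $u=u_d$ between different species. We apply Wick's theorem to the bracket. Its two vertices are joined by two normal lines, and their product may be symmetrized because $U$ and $V$ commute.

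A particle-particle pair of lines then has weight $(1-n_p)^2+n_p^2=1$, and a particle-hole pair has weight $|n_p-n_{p'}|$. In $|\nabla U|^2=\frac12[U,[K,U]]$, these weights are multiplied by the excitation energy of the two lines.

Write $(u\phi)_p=\int_ku_d(\mathbf p-\mathbf k)\phi_k$, and likewise $(V\phi)_p$. For $|\xi_p|\gg\Delta$, the first two terms of Eq. (2) and the particle-particle terms give

$$\int_p\Big\{2|\xi|\phi^2+\phi\,(V\phi)+4|\xi|\phi\,(u\phi)+2(u\phi)(V\phi)+2|\xi|(u\phi)^2\Big\}.$$

To order $\Delta^2$ this is the uncorrelated BCS functional of $\phi+u\phi$. The ladder is thus reproduced exactly for every $u$, and it does not contribute to $C$.

The remaining terms are the ring, vertex and crossed diagrams, with the signs and multiplicities of ordinary perturbation theory:

$$\begin{aligned}C={}&\overline{\int_p|n_p-n_{p+q}|\,\big\{(\nu-2)B_{dd}(\mathbf q,\mathbf q)+2B_{sd}(\mathbf q,\mathbf q)-2B_{sd}(\mathbf p-\mathbf k',\mathbf q)\big\}}\\&-\overline{\int_p|n_p-n_{p-k-k'}|\,B_{dd}(\mathbf p-\mathbf k,\mathbf p-\mathbf k')}\,,\end{aligned}\tag{4}$$

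$$B_{ab}(\mathbf x,\mathbf y)=u_a(x)V(y)+V(x)u_b(y)+\omega\,u_a(x)u_b(y).$$

The exact first-order amplitude is the non-local quantity $-V/\omega$. Using it in place of $u$ gives $B=-V(x)V(y)/\omega$. Equations (3) and (4) then become the known exact weak-coupling result [6–9], whose gap we call $\Delta_{\rm ex}$.

Since $\int_p|n_p-n_{p+q}|=2\varrho S$ and $\int_p|n_p-n_{p+q}|\,\omega=2\varrho q^2$, one ring with the same $u$ at both ends contributes $2\varrho\,(2uVS+q^2u^2)$. For

$$u_0(q)=-\frac{V(q)S(q)}{2q^2}\tag{5}$$

this equals $-N_0V^2S^2/q^2$, whereas the exact value is $-V^2\chi_0$. This local ring term is the lowest order of the familiar FHNC induced interaction $w_{\rm I}$ [1,2].

### 2.3 Static response with local correlations of any order

Consider one species with Fermi sea $\Phi$. A *local function of momentum* $\mathbf q$ is a finite sum of terms

$$\sum_{i_1,\dots,i_m}e^{i\mathbf q\cdot\mathbf r_{i_1}}\,h_m(\mathbf r_{i_2}-\mathbf r_{i_1},\dots,\mathbf r_{i_m}-\mathbf r_{i_1})$$

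with Schwartz kernels $h_m$. The exact response to $\rho_{\mathbf q}=\sum_ie^{i\mathbf q\cdot\mathbf r_i}$ is $-\Psi_1$, where $\Psi_1=\sum_k\omega^{-1}a^\dagger_{k+q}a_k\Phi$.

Let $\|\cdot\|_K^2$ be the quadratic form of the excitation energy, per volume, in the thermodynamic limit. For a local function $h$, define

$$\varepsilon^2(h)=\|h\Phi+\Psi_1\|_K^2=\langle|\nabla h|^2\rangle+2\,{\rm Re}\langle\rho_{\mathbf q}^*h\rangle+\tfrac12\chi_0(q).\tag{6}$$

We shall prove that there are constants $c_0,q_0>0$ such that

$$\varepsilon(h)\ge c_0\qquad\text{for all }0<q\le q_0\text{ and all local }h,\text{ of any order.}\tag{7}$$

A failure of fixed plane-wave nodes to give the Lindhard response has been seen in simulations [12]. The proof uses the fact that $h\Phi$ keeps the nodes of $\Phi$, whereas $\Psi_1$ tilts them. It has three steps.

**A pointwise inequality.** Put $\|f\|_x^2=\int|f(\mathbf r)|^2(1+|\mathbf r-\mathbf x|)^{-4}d^3r$. Let $f$ (real) and $\psi$ be trigonometric polynomials with wave numbers at most 1 and 3, respectively. Suppose that $f(\mathbf x)=0$ and that

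$$\mathbf j\equiv f\nabla\psi-\psi\nabla f=f\,\mathbf Y+Z\,\nabla f\tag{8}$$

for some $\mathbf Y$ and $Z$. Then for each $\delta>0$ there is a constant $C_\delta$, depending only on $\delta$, such that

$$|\nabla f\times\nabla\psi|(\mathbf x)\le\|f\|_x\big(\delta\|\mathbf Y\|_x+C_\delta\|Z\|_x\big).\tag{9}$$

To prove this, note that ${\rm curl}\,\mathbf j=2\nabla f\times\nabla\psi$, and hence

$$f\,{\rm curl}\,\mathbf j=2\nabla f\times\mathbf j .\tag{10}$$

Suppose that (9) fails for some $\delta$. After translating and rescaling, there is a sequence with $\mathbf x=0$, $\|f\|_0=1$, $|{\rm curl}\,\mathbf j(0)|=1$, $\|\mathbf Y\|_0$ bounded and $\|Z\|_0\to0$.

Both $f$ and $\mathbf j$ are reproduced by convolution with a fixed Schwartz function. This gives $\|\nabla f\|_0\lesssim1$ and, by Eq. (8), $\int|\mathbf j|(1+r)^{-4}d^3r\lesssim1$. It also gives uniform polynomial bounds on each derivative of $f$ and $\mathbf j$.

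Along a subsequence, $f$ and $\mathbf j$ therefore converge locally, with all derivatives, to band-limited analytic functions, while $\mathbf Y$ converges weakly. The limits satisfy Eq. (10), $f(0)=0$, $\mathbf j=f\mathbf Y$ and $\mathbf b\equiv{\rm curl}\,\mathbf j(0)\ne0$. In particular $f\not\equiv0$, and $\mathbf j/f$ is locally square integrable. Let $d$ be the order of the zero of $f$ at the origin.

* If $d=1$, square integrability forces $\mathbf j$ to vanish on the surface $f=0$, so $\mathbf Y$ is smooth near the origin. There, $\mathbf j=f\mathbf Y$ gives $\mathbf b=\nabla f\times\mathbf Y$, while Eq. (10) gives $\mathbf b=2\nabla f\times\mathbf Y$. Hence $\mathbf b=0$.
* If $d=2$, square integrability forces $\mathbf j(0)=0$. Along the sequence, the symmetric part of $\nabla\mathbf j(0)$ is $-\psi(0)$ times the Hessian of $f$, and this proportionality survives in the limit. With $f_2$ the quadratic part of $f$, we thus have $\mathbf j=\frac12\mathbf b\times\mathbf r+{\rm const}\cdot\nabla f_2+O(r^2)$. Equation (10) gives $f_2\mathbf b=2f_2\mathbf b-\mathbf r\,(\mathbf b\cdot\nabla f_2)$. The cross product with $\mathbf r$ shows that $\mathbf b=0$.
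* If $d\ge3$, square integrability forces $\mathbf j=O(r^2)$, so $\mathbf b=0$.

Each case is a contradiction, which proves (9).

**A functional that is small on local states.** Work in a periodic box of volume $L^3$ with closed shells and real $\Phi$. For an $N$-particle state $\Psi$, fix $X=(\mathbf r_2,\dots,\mathbf r_N)$. Put $f=\Phi(\cdot,X)$, and let $\psi$ be the part of $\Psi(\cdot,X)$ with wave numbers at most 3. For a Schwartz vector field $\mathbf G$ with compactly supported Fourier transform, define

$$\Lambda(\Psi)=\frac N{L^3}\int dX\sum_{a,b\ge2,\ a\ne b}e^{-i\mathbf q\cdot\mathbf r_a}\,\mathbf G(\mathbf r_b-\mathbf r_a)\cdot(\nabla f\times\nabla\psi)(\mathbf r_a).$$

This is the matrix element of a three-body operator between $\Phi$ and $\Psi$. It is therefore the overlap of $\Psi$ with a state of one to three particle-hole pairs whose amplitudes and momenta are bounded.

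The integrals of $1/\omega$ over such states are bounded uniformly in $q$. For one pair this follows from $\chi_0\le N_0$. For more pairs it follows from the local integrability of $1/(|\xi_p|+|\xi_k|)$. In the thermodynamic limit, the Cauchy-Schwarz inequality thus gives

$$|\Lambda(h\Phi+\Psi_1)|\lesssim\varepsilon .\tag{11}$$

For $\Psi=h\Phi$, Eq. (8) holds with $Z=\Psi-\psi$ and $\mathbf Y=f\nabla_1h-\nabla_1Z$. Also $f(\mathbf r_a)=0$, by antisymmetry. We apply (9) at each $\mathbf r_a$ and use $\|\cdot\|_{r_a}\le4\|\cdot\|_x$ for $|\mathbf x-\mathbf r_a|\le1$:

$$|\Lambda(h\Phi)|\lesssim\frac N{L^3}\int dX\,d^3x\;M(\mathbf x)\,\|f\|_x\big(\delta\|\mathbf Y\|_x+C_\delta\|Z\|_x\big).$$

Here $M(\mathbf x)$ is the sum of $|\mathbf G(\mathbf r_b-\mathbf r_a)|$ over the pairs with $|\mathbf r_a-\mathbf x|\le1$. We use Cauchy-Schwarz again and let $L\to\infty$. The three factors are bounded as follows.

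* The integral of $M^2\|f\|_x^2$ is bounded. It consists of integrable weights times free distribution functions of at most five particles, and these are bounded by Hadamard's inequality.
* The quantity $NL^{-3}\int(|Z|^2+|\nabla_1Z|^2)$ is at most $2\varepsilon^2$. Indeed, $1+p^2\le2\xi_p$ for $p>3$, and for $q\le2$ the state $\Psi_1$ contains no such momenta.
* We have $NL^{-3}\int|f\nabla_1h|^2=\|h\Phi\|_K^2\lesssim(1+\varepsilon)^2$.

Together with (11), this yields

$$|\Lambda(\Psi_1)|\lesssim\delta+(1+\delta+C_\delta)\,\varepsilon ,\tag{12}$$

with an implied constant independent of $h$, $q$ and $\delta$.

**Its value on the exact response.** We write the three-body density matrix as a determinant, and take the Schur complement with respect to the two particles at $0$ and $\mathbf s$. This replaces each plane wave by the plane wave minus its interpolant through those two points. With $\ell(s)=3(\sin s-s\cos s)/s^3$, the gradient of that difference at the origin is

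$$\mathbf d_k=i\mathbf k+\hat{\mathbf s}\,\ell'\,\frac{e^{i\mathbf k\cdot\mathbf s}-\ell}{1-\ell^2}.$$

The unperturbed complement is symmetric and drops out of the cross product. Hence $\Lambda(\Psi_1)=\int\mathbf G\cdot\mathbf T_q\,d^3s$, where $\mathbf p=\mathbf k+\mathbf q$ and

$$\begin{aligned}\mathbf T_q&=\varrho^2(1-\ell^2)\int_k\frac{n_k(1-n_p)}{\omega}\,\mathbf d_k^*\times\mathbf d_p\\&=i\varrho^2\ell'\;\hat{\mathbf s}\times\int_k\frac{n_k(1-n_p)}{\omega}\Big[\mathbf k\,(e^{i\mathbf p\cdot\mathbf s}-\ell)+\mathbf p\,(e^{-i\mathbf k\cdot\mathbf s}-\ell)\Big].\end{aligned}$$

The term $\mathbf k\times\mathbf p$ has vanished by axial symmetry. As $q\to0$, the measure tends to $1/16\pi^3$ times the solid angle on the hemisphere $\mathbf k\cdot\mathbf q>0$. For $\mathbf s\perp\mathbf q$ we get

$$\mathbf T_0=\frac{i\varrho^2\ell'}{8\pi^2}\Big[\frac{2J_1(s)}s-\ell(s)\Big]\,\hat{\mathbf s}\times\hat{\mathbf q}.$$

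The bracket is $-s^2/40+O(s^4)$, so the continuous function $\mathbf T_0$ is not identically zero. Choose $\mathbf G$ with $\int\mathbf G\cdot\mathbf T_0\ne0$. By dominated convergence, $|\Lambda(\Psi_1)|$ is bounded below for $q\le q_0$. A sufficiently small fixed $\delta$ in (12) now proves (7).

## 3 Results and Discussion

We first state the standing of the results. Equation (3) rests on an order-by-order expansion with the usual counting of Cooper logarithms, as does the exact gap of Refs. [6–9]. Convergence is not claimed, and a purely attractive gas is in any case only metastable. Within this expansion, no diagram contributing to the prefactor is omitted. The inequality (7) does not depend on the expansion. All gap ratios below are limits as $\lambda\to0$, and $\Delta_{\rm J}$ denotes the gap with optimal pair correlations.

### 3.1 Short range

For $\sigma\to0$, the potential is a constant $V$ on the interval $q\le2$ that enters Eq. (4). We let the pair function depend on the species. Like particles do not interact in this limit, so the optimum has $u_s=0$. For each pair of unlike species, the bracket in Eq. (2) is $\varrho^2\int_q(2VuS^2+2q^2u^2S)$. Its minimum is at

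$$u_d=u_0=-Vw,\qquad w(q)=\frac3{8q}-\frac q{32}\quad(q\le2).$$

The two terms $B_{sd}$ in Eq. (4) cancel. Each of the $\nu-2$ remaining rings gives $-N_0V^2$ times

$$\frac12\int_0^2q\,\Big(\frac34-\frac{q^2}{16}\Big)^2dq=\frac{19}{48}.$$

The crossed diagram is $V^2(\mathcal L-\mathcal Q)$, with $\mathcal L$ linear and $\mathcal Q$ quadratic in $w$.

In $\mathcal L$ put $\mathbf p=\mathbf k+\mathbf t$. The occupation numbers $n_{k+t}$ and $n_{t-k'}$ are then averaged independently, each with mean $(2-t)/4$. Their absolute difference has mean $\frac12(1-t^2/4)=\frac23S'(t)$, so

$$\mathcal L=\frac43\int_tw\,S'=\frac43N_0\int_0^2SS'\,dt=\frac23N_0 .$$

In $\mathcal Q$ put $\mathbf p'=\mathbf p-\mathbf k-\mathbf k'$. We have $|n_p-n_{p'}|\,\omega=(n_p-n_{p'})(\xi_{p'}-\xi_p)$, and the two terms contribute equally under $\mathbf p\to-\mathbf p'$. Moreover,

$$\xi_{p'}-\xi_p=2\big[(\mathbf p-\mathbf k)\cdot(\mathbf p-\mathbf k')+1-p^2\big].$$

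The averages over $\mathbf k$ and $\mathbf k'$ therefore factorize:

$$\mathcal Q=8N_0\int_0^1p^2\big[W_1^2+(1-p^2)W_0^2\big]\,dp .$$

Here $W_0$ and $W_1\hat{\mathbf p}$ are the averages of $w(|\mathbf p-\mathbf k|)$ and $(\mathbf p-\mathbf k)\,w(|\mathbf p-\mathbf k|)$.

For $p<1$ and $t=|\mathbf p-\mathbf k|$, the averages of $t^{-1}$, $t$ and $t^3$ are $1$, $1+p^2/3$ and $1+2p^2+p^4/5$. Using $(\mathbf p-\mathbf k)w=\nabla_p(3t/8-t^3/96)$, we find

$$W_0=\frac{33-p^2}{96},\qquad W_1=\frac{p\,(25-p^2)}{120},\qquad\mathcal Q=8N_0\Big(\frac{929}{113400}+\frac{557}{36288}\Big)=\frac{113}{600}N_0 .$$

Equation (3) gives

$$\boxed{\;\frac{\Delta_{\rm J}}{\Delta_0}=\exp\Big[-\frac{287}{600}+\frac{19}{48}(\nu-2)\Big]\;}\tag{13}$$

The exact factor is $\Delta_{\rm ex}/\Delta_0=(4e)^{\nu/3-1}$ [6,8]. For spin 1/2, local pair correlations thus reduce the BCS gap by a factor 0.620 instead of 0.451. With more species the error changes sign and grows exponentially:

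| $\nu$ | 2 | 3 | 4 | 6 | 10 |
|---|---|---|---|---|---|
| $\Delta_{\rm ex}/\Delta_{\rm J}$ | 0.73 | 1.09 | 1.62 | 3.60 | 17.8 |

### 3.2 Long range

We next take $\nu=2$, a state-independent pair function as in Ref. [1], and $\sigma\gg1$. In the estimates, $V$ and $u$ are measured in units of $|V(0)|$. We repeatedly use the fact that the integral of $e^{-\sigma|\mathbf p-\mathbf x|}$ over any spherical surface is $O(\sigma^{-2})$.

**The optimal correlations.** A two-pair excitation $\mathbf k_1\to\mathbf k_1+\mathbf q$, $\mathbf k_2\to\mathbf k_2-\mathbf q$ has exchange momentum $\mathbf q'=\mathbf k_1+\mathbf q-\mathbf k_2$ and energy $\omega=2\,\mathbf q\cdot\mathbf q'$. The normal-state functional is the integral over these excitations of

$$2u(q)\{2V(q)-V(q')\}+\omega\,u(q)\{2u(q)-u(q')\}.$$

Let $[\cdot]_q$ denote the average over excitations at fixed $q$. Then $[\omega]_q=2q^2/S\gtrsim q(1+q)$. The Euler equation, with exchange, is

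$$u=u_0+\frac{[V(q')]_q}{2[\omega]_q}+\frac12\mathcal Ku,\qquad(\mathcal Ku)(q)=\frac{[\omega\,u(q')]_q}{[\omega]_q}.$$

The symmetric averaging operator $\mathcal K$ has norm at most one, both in the supremum norm and in the energy norm. Iteration therefore converges to the minimizer.

The momentum $\mathbf k_2$ fills a finite fraction of a shell of thickness $\min(q,1)$, so $[\,|V(q')|\,]_q\lesssim\sigma^{-2}$. Also $\omega|u_0(q')|\lesssim q|V(q')|$. The inhomogeneous term in the equation for $u-u_0$ is thus $O(\sigma^{-2}/q)$. Since $\omega\le2qq'$, the operator $\mathcal K$ maps $1/q$ to a bounded function. For $q\le2$ it follows that

$$q\,|u-u_0|\lesssim\sigma^{-2},\qquad q|u|+|V|\lesssim\eta(q)\equiv e^{-\sigma q}+\sigma^{-2}.\tag{14}$$

**The variational exchange terms.** The average of $\eta(|\mathbf p-\mathbf k|)$ over $\mathbf k$ is $O(\sigma^{-2})$ for every $\mathbf p$, and so is $\int_{q\le2}\eta/q$.

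In the vertex diagram, $\omega\lesssim q$ and $\int_p|n_p-n_{p+q}|\,\eta(|\mathbf p-\mathbf k'|)\lesssim q\sigma^{-2}$. Each of its three terms is therefore $O(\sigma^{-2}\eta(q))$ before the Fermi-surface average.

In the crossed diagram, $\omega\lesssim|\mathbf p-\mathbf k|$. Up to interchange of $\mathbf k$ and $\mathbf k'$, each of its terms is bounded by a constant times $\eta(|\mathbf p-\mathbf k|)\,\eta(|\mathbf p-\mathbf k'|)/|\mathbf p-\mathbf k'|$.

After averaging, both diagrams are $O(\sigma^{-4})$.

**The exact exchange terms.** For $Q\le2$ we use

$$\frac{n_p-n_{p+Q}}{\xi_{p+Q}-\xi_p}=\int_0^1dx\;\delta\big(|\mathbf p+x\mathbf Q|^2-R_x^2\big),\qquad R_x^2=1-x(1-x)Q^2\ge(1-2x)^2 .$$

Integration against $e^{-\sigma|\mathbf p-\mathbf k|/2}$ gives at most a constant times $\int_0^1\min(R_x,\sigma^{-2}/R_x)\,dx=O(\sigma^{-2}\ln\sigma)$. Both diagrams contain a further factor $e^{-\sigma q/2}$, the crossed one by the triangle inequality. They are therefore $O(\sigma^{-4}\ln\sigma)$.

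**The rings.** By (14), we may replace $u$ by $u_0$ in the two rings, with an error $O(\sigma^{-4})$. Since $\chi_0/N_0=1+O(q^2)$ and $S^2/q^2=9/16+O(q^2)$,

$$C_{\rm J}-C_{\rm ex}=\tfrac78N_0\overline{V^2}+O(\sigma^{-4}\ln\sigma).$$

From Eq. (1), $|\overline V|\sim\sigma^{-2}$, and $\overline{V^2}/\overline V^{\,2}=\frac12\pi^2I\sigma^2$ up to exponentially small terms. Here

$$I=\int_0^\infty\Big(\frac d{dz}\frac z{\sinh z}\Big)^2\frac{dz}z=\frac{11}{18}+\frac{\gamma}3+4\zeta'(-1)=0.1418\ldots,$$

with $\gamma$ Euler's constant. To obtain the closed form, insert a factor $z^\epsilon$, expand the square, integrate the cross term by parts, and continue to $\epsilon=0$. The required Mellin transforms of $\sinh^{-2}z$ and $\sinh^{-4}z$ are $2^{2-s}\Gamma(s)\zeta(s-1)$ and $\frac83\,2^{-s}\Gamma(s)[\zeta(s-3)-\zeta(s-1)]$.

Restoring $k_F$, we arrive at

$$\boxed{\;\ln\frac{\Delta_{\rm ex}}{\Delta_{\rm J}}=\frac{7\pi^2I}{16}\,(k_F\sigma)^2+O(\ln k_F\sigma),\qquad\frac{7\pi^2I}{16}=0.612\ldots\;}\tag{15}$$

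The factor by which non-local correlations change the gap of the spin-1/2 Pöschl-Teller gas therefore has no upper bound.

### 3.3 Correlations of higher order

We finally admit triplet and higher local correlations. Let $X_\alpha$ denote the coordinates of species $\alpha$, and take

$$U=\sum_\alpha U_1(X_\alpha)+\sum_{\alpha<\beta}U_2(X_\alpha,X_\beta).\tag{16}$$

The functions $U_1$ and $U_2$ are proportional to $\lambda$ and independent of $\nu$. They are arbitrary finite sums of real, translation- and rotation-invariant cluster terms with Schwartz kernels. The function $U_2$ is symmetric and averages to zero over the Fermi sea of either species.

This is the form that optimization selects. The normal state is a product over species, so any $U$ splits into components that average to zero over each species they contain. These components decouple in the bracket of Eq. (2), and $V$ has only one- and two-species components. At the optimum, components with three or more species therefore vanish, and the others do not depend on $\nu$.

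Let $\Delta_U$ be the resulting gap, and put $D(\nu)=\ln(\Delta_{\rm ex}/\Delta_U)$. Then

$$\boxed{\;D(\nu)=D(2)+(\nu-2)R,\qquad R\ge c\,\big(1+k_F^2\sigma^2\big),\;}\tag{17}$$

where $c>0$ is the same for all $\sigma$ and all operators (16), whatever their order.

To show this, consider an unpaired species $\alpha$. Anomalous lines connect species 1 only to species 2. Because $U_2$ has zero average, the only pair-scattering terms in $C$ that involve $\alpha$ combine a $(1,\alpha)$ vertex with a $(2,\alpha)$ vertex.

Normal-order $U_2(X_1,X_\alpha)$ with respect to the Fermi sea of species 1. With two anomalous lines, only the one-body part $L^{-3}\sum h_{k'k}(X_\alpha)\,a^\dagger_{k'1}a_{k1}$ contributes. The coefficient $h_{k'k}$ is a local function of momentum $\mathbf q$ in the sense of Sec. 2.3. By time reversal, the matching coefficient for species 2 is $h_{k'k}^*$. For the potential, the coefficient is $V(q)\rho_{\mathbf q}$.

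The two vertices share only the coordinates $X_\alpha$, so only these are differentiated in the cross term of $|\nabla U|^2$. By Eq. (6), species $\alpha$ therefore adds to $C$ the Fermi-surface average of

$$4V(q)\,{\rm Re}\langle\rho_{\mathbf q}^*h_{k'k}\rangle+2\langle|\nabla h_{k'k}|^2\rangle=-V^2(q)\chi_0(q)+2V^2(q)\,\varepsilon^2\big(h_{k'k}/V(q)\big).$$

The first term on the right is the exact ring. Equations (3) and (7) now give the linear dependence in (17), with

$$R=\frac{2\,\overline{V^2\varepsilon^2}}{N_0\overline V^{\,2}}\ \ge\ \frac{2c_0^2}{N_0}\,\frac{\overline{V^2\theta(q_0-q)}}{\overline V^{\,2}} .$$

By Eq. (1), the last fraction is positive and continuous in $\sigma$. It has a positive limit as $\sigma\to0$ and grows like $\sigma^2$ as $\sigma\to\infty$. This completes the derivation of (17).

### 3.4 Conclusion

At weak coupling, the deficiency reported in Ref. [1] is a property of the local wave function and survives the inclusion of all exchange diagrams. For pair correlations, Eqs. (13) and (15) give its size. For spin 1/2, optimal spin-dependent correlations overestimate the gap by 37 percent at short range. At long range, optimal state-independent correlations underestimate it by an arbitrarily large factor.

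Equation (17) extends the conclusion to local correlations of every finite order. The ratio of exact to variational gap always grows exponentially with the number of species. It also follows that the gap is wrong by at least a factor $\exp[\frac c2(1+k_F^2\sigma^2)]$ for $\nu=2$ or for $\nu=3$.

Some questions remain open. The constant $c$ comes from a compactness argument and has not been evaluated. Since the gap is not stationary in $U$, Eq. (17) does not exclude accidental agreement at one value of $\nu$, including $\nu=2$. We have also not treated the strong couplings of Ref. [1] or the normal-state instability reported there.
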